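# The relation $\omega_1\to(\omega_1,\alpha)^2$ when the continuum is real-valued measurable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the countable ordinals $\alpha$ for which $\omega_1\to(\omega_1,\alpha)^2$ is consistent with a real-valued measurable continuum: they are exactly the $\alpha\le\omega^2+1$. A single random real adds a counterexample for $\omega^2+2$. Under the proper forcing axiom for posets of size continuum, no measure algebra adds one for $\omega^2+1$.

## §1

Random reals preserve some Ramsey-type consequences of forcing axioms and destroy others. Under $\mathrm{MA}_{\aleph_1}$ no measure algebra adds a Souslin tree (Laver [La]; see Todorcevic [To4] for set mappings). On the other hand, uncountably many random reals always add a destructible gap (Hirschorn [Hi2]). Such results tell us what is compatible with RVM, the statement that $2^{\aleph_0}$ is real-valued measurable. We settle this question for the relation $\omega_1\to(\omega_1,\alpha)^2$, which says that every graph on $\omega_1$ has an uncountable independent set or a clique of order type $\alpha$.

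The relation holds for $\alpha=\omega+1$ (Erdős and Rado [ER]). It fails for $\alpha=\omega+2$ under CH [Ha], under $\mathfrak b=\aleph_1$ [To3], if there is a Souslin tree [RT], and under the stick principle [CGW]. Todorcevic [To1] proved that it can hold for all countable $\alpha$, and this follows from PFA. We know of no earlier result deciding, for any countable $\alpha\ge\omega+2$, whether it is consistent with RVM. We show:

- (a) Every atomless measure algebra forces $\omega_1\not\to(\omega_1,\omega^2+2)^2$, and RVM implies this negative relation.
- (b) Under $\mathrm{PFA}(\mathfrak c)$, every measure algebra forces $\omega_1\to(\omega_1,\omega^2+1)^2$.
- (c) RVM together with $\omega_1\to(\omega_1,\omega^2+1)^2$ is consistent relative to one measurable cardinal.

The graph for (a) combines two known devices: composing a generic real with a coherent sequence [To2], and comparing a generic value with the place where two reals split [RT]. Most of the work goes into (b). We build the clique one point at a time, measuring the room left for further points by iterated ultrafilter limits of probabilities. Such limits go back to Solovay [So], and Hirschorn [Hi1] used related measures to study colourings of $\omega_1^2$. The main difficulty is that these limits do not commute. The one application of $\mathrm{PFA}(\mathfrak c)$ uses Todorcevic's models as side conditions [To3], with a summability requirement in the spirit of [La].

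Items 1.1–1.2 concern Boolean-valued graphs, and 1.3–1.5 give the counterexample. Items 1.6–1.13 show, in ZFC, how to add a point to one of finitely many blocks of a clique. In 1.14–1.15 we add new blocks. The theorems are 1.16–1.18.

**Notation.** $\mathrm{PFA}(\mathfrak c)$ is the forcing axiom for $\aleph_1$ dense sets and proper posets of size at most $2^{\aleph_0}$. It implies $\mathrm{MA}_{\aleph_1}$, hence $2^{\aleph_1}=2^{\aleph_0}$. Stronger conditions are smaller.

The letters $\mathbb A,\mathbb B,\mathbb C$ denote probability algebras, with measure $\mu$. We write $\mathbb A\supseteq\mathbb B$ if $\mathbb B$ is a complete subalgebra of $\mathbb A$ with the same measure. Elements are identified with their indicators in $L^2(\mathbb A)$, so meets are written as products. The weak limit along an ultrafilter of a bounded function into a Hilbert space is denoted $\operatorname{wlim}$.

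For an ultrafilter $W$ on a set $T$, let $\mathbb A^W$ be the metric ultrapower. Its elements are the classes $[y]$ of functions $y:T\to\mathbb A$, where $y,y'$ are identified if $\lim_{t\to W}\mu(y(t)\triangle y'(t))=0$. With $\mu([y])=\lim_{t\to W}\mu(y(t))$ it is a probability algebra, and $\mathbb A^W\supseteq\mathbb A$ through the constant functions [Fr, §328]. Ultrapowers of Hilbert spaces are formed in the same way from bounded functions.

**1.1 Definition.**

1) A *$\mathbb B$-graph* is a symmetric function $E:\omega_1\times\omega_1\to\mathbb B$ with $E(\alpha,\alpha)=0$. We regard it as a name for a graph on $\omega_1$.

2) For a finite sequence $c$ of countable ordinals, $K(c)=\prod_{i<j}E(c_i,c_j)$. This is $0$ if $c$ has a repetition. It does not depend on the order of $c$, so we use it also for finite sets.

3) A family $\langle I_\alpha:\alpha\in X\rangle$ in some $\mathbb A\supseteq\mathbb B$ is *free* if $I_\alpha I_\beta E(\alpha,\beta)=0$ for all $\alpha,\beta\in X$.

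4) $E$ is *thick* if $\mathbb B$ forces that the graph has no uncountable independent set.

By the c.c.c., given nonzero elements $I_\alpha$ for uncountably many $\alpha$, some condition forces that $I_\alpha$ is in the generic filter for uncountably many $\alpha$. So $E$ is thick iff $\mathbb B$ contains no free family of nonzero elements with uncountable index set.

**1.2 Claim.** Let $E$ be a thick $\mathbb B$-graph. For $\eta>0$ let $\mathcal F_\eta$ consist of the finite $a\subseteq\omega_1$ for which there are $u_\alpha\in L^2(\mathbb B)$, $\alpha\in a$, with
$$0\le u_\alpha\le1,\qquad \int u_\alpha\ge\eta,\qquad K(c)\sum_{\alpha\in c}u_\alpha\le1\ \text{ for all } c\subseteq a .$$

1) If $a$ is finite, $\langle I_\alpha:\alpha\in a\rangle$ is free in some $\mathbb A\supseteq\mathbb B$, and every $\mu(I_\alpha)\ge\eta$, then $a\in\mathcal F_\eta$.

2) There is no uncountable $X$ with $[X]^{<\omega}\subseteq\mathcal F_\eta$.

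3) No $\mathbb A\supseteq\mathbb B$ contains a free family of nonzero elements with uncountable index set.

*Proof.* 1) We have $K(c)\sum_{\alpha\in c}I_\alpha\le1$. Let $u_\alpha$ be the conditional expectation of $I_\alpha$ on $\mathbb B$.

2) Suppose $X$ is such a set. The set $\{u:0\le u\le1\}$ is weakly compact and the requirements are weakly closed. By Tychonoff's theorem there is a single family $\langle u_\alpha:\alpha\in X\rangle$ satisfying them for all finite $c\subseteq X$.

Let $J_\alpha\neq0$ be the event $u_\alpha>\eta/2$. Then $K(c)\prod_{\alpha\in c}J_\alpha=0$ whenever $|c|\ge2/\eta$. So some condition forces that $\{\alpha\in X:J_\alpha\in\dot G\}$ is uncountable and contains no infinite clique. By $\omega_1\to(\omega_1,\omega)^2$ this set has an uncountable independent subset, contradicting thickness.

3) Uncountably many members would have measure at least some fixed $\eta>0$. Apply 1) and 2). $\square_{1.2}$

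$$*\qquad*\qquad*$$

**1.3 Definition.** Fix injections $e_\beta:\beta\to\omega$ for $\beta<\omega_1$ such that, for $\beta<\gamma$, the functions $e_\beta$ and $e_\gamma\restriction\beta$ differ in finitely many places [Ku, II §5]. Fix distinct $r_\alpha\in2^\omega$ for $\alpha<\omega_1$, and let $\Delta(\alpha,\beta)$ be the least $n$ with $r_\alpha(n)\ne r_\beta(n)$.

For $g\in\omega^\omega$, let $\Gamma_g$ be the graph on $\omega_1$ in which $\alpha<\beta$ are adjacent iff
$$g(e_\beta(\alpha))=\Delta(\alpha,\beta).$$

**1.4 Claim.** No $\Gamma_g$ has a clique of order type $\omega^2+2$.

*Proof.* Since the $r_\alpha$ are binary, for distinct $\alpha,\xi,\xi'$ we have
$$\Delta(\alpha,\xi)=\Delta(\alpha,\xi')\ \Longrightarrow\ \Delta(\xi,\xi')>\Delta(\alpha,\xi).\tag{$*$}$$
Suppose a clique consists of consecutive blocks $H_0,H_1,\dots$ of type $\omega$, followed by two points $\beta<\gamma$.

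All but finitely many $\alpha\in H_m$ satisfy $e_\beta(\alpha)=e_\gamma(\alpha)$. For these $\Delta(\alpha,\beta)=\Delta(\alpha,\gamma)$, so $\Delta(\alpha,\beta)<\Delta(\beta,\gamma)$ by $(*)$. Hence there is $k_m<\Delta(\beta,\gamma)$ such that $\Delta(\alpha,\beta)=k_m$ for infinitely many $\alpha\in H_m$.

Take $m<m'$ with $k_m=k_{m'}=k$. Choose $\xi\in H_{m'}$ with $\Delta(\xi,\beta)=k$. Then choose $\alpha\in H_m$ with $\Delta(\alpha,\beta)=k$ and $e_\xi(\alpha)=e_\beta(\alpha)$. Now $\Delta(\alpha,\xi)=k$, so $(*)$ gives $\Delta(\xi,\beta)>k$, a contradiction. $\square_{1.4}$

**1.5 Claim.** Let $g(n)$, $n<\omega$, be independent random variables over $\mathbb A$, each taking the value $k$ with probability $2^{-k-1}$. Let $E(\alpha,\beta)$ be the event that $\alpha,\beta$ are adjacent in $\Gamma_g$. Then $E$ is a thick $\mathbb A$-graph.

*Proof.* Let $\mathbb B$ be the complete subalgebra generated by the $g(n)$. It is separable in the metric $\mu(a\triangle b)$. By 1.2(3) it suffices to show that $E$ is thick as a $\mathbb B$-graph.

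Suppose $\langle I_\alpha:\alpha\in X\rangle$ is a free family of nonzero elements of $\mathbb B$, with $X$ uncountable. By separability we may shrink $X$ so that, for some $\eta>0$, we have $\mu(I_\alpha I_\beta)>\eta$ for all $\alpha,\beta\in X$. Using two distinct condensation points of $\{r_\alpha:\alpha\in X\}$, find $k$ and disjoint uncountable $X_0,X_1\subseteq X$ such that $\Delta$ is constantly $k$ on $X_0\times X_1$.

Let $\varepsilon=2^{-k-4}\eta$. Shrinking again, we find $N<\omega$ and events $C_0,C_1$ depending only on $g\restriction N$ such that $\mu(I_\alpha\triangle C_i)<\varepsilon$ for $\alpha\in X_i$. Take $\beta\in X_1$ above infinitely many members of $X_0$, and then $\alpha\in X_0\cap\beta$ with $e_\beta(\alpha)\ge N$. The event $E(\alpha,\beta)$ is independent of $C_0C_1$, so
$$\mu(I_\alpha I_\beta E(\alpha,\beta))\ge2^{-k-1}(\eta-2\varepsilon)-2\varepsilon>0 .$$
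This contradicts freeness. $\square_{1.5}$

$$*\qquad*\qquad*$$

**1.6 Context.** Through 1.15, $E$ is a fixed thick $\mathbb B$-graph. We take regular cardinals $\theta<\chi$, with $\theta$ sufficiently large relative to $\mathbb B$ and $\chi$ sufficiently large relative to $\theta$.

**1.7 Definition.** A *level* is a triple $\ell=(M,\mathcal D,\mathcal U)$ such that:

- (a) $M\prec H(\theta)$ is countable and $\mathbb B,\mu,E\in M$. We put $\delta=M\cap\omega_1$ and let $\mathcal Z_M$ be the family of uncountable subsets of $\omega_1$ that belong to $M$.
- (b) $\mathcal D$ is maximal among the filters on $\delta$ all of whose members meet every $Z\in\mathcal Z_M$.
- (c) $\mathcal U$ is a countable set of ultrafilters on $\delta$ extending $\mathcal D$, and for each $Z\in\mathcal Z_M$ some member of $\mathcal U$ contains $Z\cap\delta$.

A function $f:\delta\to[0,1]$ is *$\ell$-positive* if it does not converge to $0$ along $\mathcal D$.

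By Zorn's lemma, every $M$ as in (a) is part of a level. Clause (b) is the maximal filter of dense sets familiar from the construction of irresolvable spaces.

**1.8 Fact.** For a level $\ell$, the filter $\mathcal D$ contains every nonempty final segment of $\delta$, and the following are equivalent:

- (i) $f$ is $\ell$-positive;
- (ii) $f>\eta$ on $Z\cap A$, for some $\eta>0$, $Z\in\mathcal Z_M$ and $A\in\mathcal D$;
- (iii) $\lim_Uf>0$ for some $U\in\mathcal U$.

*Proof.* By maximality, a subset of $\delta$ that meets all the sets $Z\cap A$ belongs to $\mathcal D$. This applies to final segments. If (ii) fails, it also applies to each set $\{\beta:f(\beta)\le\eta\}$, so (i) fails. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) are immediate. $\square_{1.8}$

The next claim supplies one point of a clique. The algebra $\mathbb A$ and the function $D$ need not belong to $M$.

**1.9 Claim.** Let $\ell$ be a level, $\mathbb A\supseteq\mathbb B$, $D:\delta\to\mathbb A$ and $\gamma<\delta$. If $\beta\mapsto\mu(D(\beta))$ is $\ell$-positive, then there is $\alpha\in[\gamma,\delta)$ such that
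$$\beta\mapsto\mu\big(D(\alpha)D(\beta)E(\alpha,\beta)\big)$$
is $\ell$-positive.

*Proof.* Suppose not. By 1.8 take a rational $\eta>0$, a set $Z\in\mathcal Z_M$ disjoint from $\gamma$, and $A\in\mathcal D$ such that $\mu(D(\beta))>2\eta$ on $Z\cap A$. List the uncountable subsets of $Z$ in $M$ as $\langle Z_k:k<\omega\rangle$. Choose increasing $\alpha_k\in Z_k\cap A$ with
$$\sum_{j<k}\mu\big(D(\alpha_j)D(\alpha_k)E(\alpha_j,\alpha_k)\big)<\eta .$$
This is possible because the ordinals in $A$ that satisfy the inequality and exceed the earlier choices form a member of $\mathcal D$, which meets $Z_k$.

The elements
$$I_{\alpha_k}=D(\alpha_k)\setminus\bigvee_{j<k}D(\alpha_j)E(\alpha_j,\alpha_k)$$
form a free family and have measure greater than $\eta$. Let $Y=\{\alpha_k:k<\omega\}$. By 1.2(1), $[Y]^{<\omega}\subseteq\mathcal F_\eta$.

Put $\mathcal F^0=\mathcal F_\eta$ and
$$\mathcal F^{n+1}=\{a\in\mathcal F^n:\ a\cup\{\alpha\}\in\mathcal F^n\text{ for all but countably many }\alpha\in Z\}.$$
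These families belong to $M$. By induction, $[Y]^{<\omega}\subseteq\mathcal F^n$ for all $n$. Indeed, if this holds for $n$ and $a\in[Y]^{<\omega}$, then $\{\alpha\in Z:a\cup\{\alpha\}\notin\mathcal F^n\}$ belongs to $M$ and misses $Y$, so it is countable.

Thus $\mathcal F^\infty=\bigcap_n\mathcal F^n$ contains $\emptyset$. Each $a\in\mathcal F^\infty$ satisfies $a\cup\{\alpha\}\in\mathcal F^\infty$ for all but countably many $\alpha\in Z$. A recursion of length $\omega_1$ now gives an uncountable $X\subseteq Z$ with $[X]^{<\omega}\subseteq\mathcal F^\infty$. This contradicts 1.2(2). $\square_{1.9}$

**1.10 Explanation.** Each block of our clique will come from its own level. We shall keep an iterated limit positive, with the highest level as the outermost limit. Claim 1.9 then adds a point to the highest block. To add a point to a lower block, we must move the outermost limit inside, choose the point, and move that limit out again. Ultrafilter limits do not satisfy Fubini's theorem. The following substitute holds for ultrafilters that imitate an actual ordinal above $M$.

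**1.11 Claim.** Let $\ell=(M,\mathcal D,\mathcal U)$ be a level. For $\rho\in[\delta,\omega_1)$ fix an ultrafilter $U^\rho$ on $\delta$ extending
$$\mathcal D\cup\{Z\cap\delta:\ Z\in M,\ \rho\in Z\subseteq\omega_1\}.$$
Suppose that $T$ is a countable set, $W$ is an ultrafilter on $T$, $R:T\times\omega_1\to\mathbb B$, and $T,W,R\in M$. Let $\mathbb A\supseteq\mathbb B$, $x:T\to\mathbb A$ and $p:\delta\to\mathbb A$ be arbitrary, and put
$$\varphi(t,\beta)=\mu\big(x(t)p(\beta)R(t,\beta)\big).$$

1) For every $\rho$, if $\lim_{t\to W}\lim_{\beta\to U^\rho}\varphi(t,\beta)>0$, then $\lim_{\beta\to U^\rho}\lim_{t\to W}\varphi(t,\beta)>0$.

2) If $\beta\mapsto\lim_{t\to W}\varphi(t,\beta)$ is $\ell$-positive, then $\lim_{t\to W}\lim_{\beta\to U^\rho}\varphi(t,\beta)>0$ for some $\rho$.

*Proof.* The ultrafilters $U^\rho$ exist, since the sets $Z$ in their definition belong to $\mathcal Z_M$ and are closed under finite intersections. Below, limits in $t,t'$ are along $W$, and limits in $\beta$ are along $U^\rho$.

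Let $\mathbb C$ be the complete subalgebra of $\mathbb A^W$ generated by the elements $a[y]$, where $a\in\mathbb A$ and $y:T\to\mathbb B$ belongs to $M$. Given $\rho$, define on all of $\mathbb A^W$
$$\lambda([y])=\lim_\beta\lim_t\mu\big(y(t)p(\beta)R(t,\beta)\big),\qquad
\lambda'([y])=\lim_t\lim_\beta\mu\big(y(t)p(\beta)R(t,\beta)\big).$$
Both are finitely additive and at most $\mu$, so they are measures. We establish two properties.

$(*)_1$ The density $f$ of $\lambda$ is $\mathbb C$-measurable.

Indeed, $f=\operatorname{wlim}_\beta\,p(\beta)[R(\cdot,\beta)]$, and $R(\cdot,\beta)\in M$ for $\beta<\delta$.

$(*)_2$ The measures $\lambda$ and $\lambda'$ agree on $\mathbb C$.

The generators of $\mathbb C$ include $1$ and are closed under products, so it suffices to consider one generator $a[y]$. For $\beta<\omega_1$ put
$$g(t,\beta)=y(t)R(t,\beta),\qquad \bar g(\beta)=\operatorname{wlim}_tg(t,\beta)\in L^2(\mathbb B).$$
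Then $g,\bar g\in M$ and $\lambda(a[y])=\lim_\beta\int a\,p(\beta)\bar g(\beta)$. Given $\varepsilon>0$, the set
$$S=\Big\{t:\ \Big|\lim_\beta\int a\,p(\beta)g(t,\beta)-\lambda'(a[y])\Big|<\varepsilon\Big\}$$
belongs to $W$. So $\bar g(\rho)$ is in the weak closure of $\{g(t,\rho):t\in S\}$, and hence in its norm-closed convex hull. Choose finitely many $t_j\in S$ and rational convex coefficients $q_j$ such that
$$\Big\|\sum_jq_j\,g(t_j,\beta)-\bar g(\beta)\Big\|_2<\varepsilon$$
holds for $\beta=\rho$. As $T\subseteq M$, the set of $\beta$ satisfying this inequality belongs to $M$. Therefore the inequality holds for $U^\rho$-almost all $\beta$. Integrating against $a\,p(\beta)$ and taking the limit gives $|\lambda(a[y])-\lambda'(a[y])|\le2\varepsilon$. This proves $(*)_2$.

*Proof of 1).* Suppose $\lambda([x])=0$. Then $[x]\le s$, where $s$ is the event $f=0$. By $(*)_1$ we have $s\in\mathbb C$, so $(*)_2$ gives $\lambda'([x])\le\lambda'(s)=\lambda(s)=0$.

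*Proof of 2).* Take $\eta,Z,A$ as in 1.8(ii) for the given function. For every $\rho\in Z\setminus\delta$ we have $Z\cap A\in U^\rho$, so $\lambda([x])\ge\eta$.

Let $x_0$ be the conditional expectation of $[x]$ on $\mathbb C$. By binary expansion write
$$[x]-x_0=-1+\sum_{k\ge0}2^{-k}[y_k],\qquad\text{and put}\qquad v(t)=-1+\sum_{k\ge0}2^{-k}y_k(t).$$
Thus $|v(t)|\le1$, and neither $x_0$ nor $v$ depends on $\rho$. By $(*)_2$ and $(*)_1$,
$$\int x_0\,d\lambda'=\int x_0\,d\lambda=\lambda([x]).$$
So for $\rho\in Z\setminus\delta$,
$$\lambda'([x])\ge\eta+\lim_t\lim_\beta\int v(t)p(\beta)R(t,\beta).\tag{$*_3$}$$
It remains to choose $\rho$ so that the last term has absolute value less than $\eta$.

Let $\pi$ be the orthogonal projection of $L^2(\mathbb A)$ onto the closure of $M\cap L^2(\mathbb B)$. For $t,t'\in T$ and $\beta<\omega_1$ put
$$h(t,t')=\pi\big(v(t)v(t')\big),\qquad z_\beta(t,t')=R(t,\beta)R(t',\beta),$$
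$$\psi(\beta)=\lim_t\lim_{t'}\,\langle h(t,t'),z_\beta(t,t')\rangle .$$
We check three facts about $\psi$.

*(A) $\psi(\beta)=0$ for $\beta<\delta$.* For such $\beta$ we have $z_\beta(t,t')\in M$, so
$$\langle h(t,t'),z_\beta(t,t')\rangle=\int v(t)v(t')R(t,\beta)R(t',\beta).\tag{$*_4$}$$
Hence $\psi(\beta)=\|\operatorname{wlim}_tv(t)R(t,\beta)\|_2^2$. This weak limit is $0$, because $[x]-x_0$ is orthogonal to $a[R(\cdot,\beta)]\in\mathbb C$ for every $a\in\mathbb A$.

*(B) The square of the last term of $(*_3)$ is at most $\psi(\rho)$.* In the ultrapower of $L^2(\mathbb A)$ by $U^\rho$, let $\zeta_t=[\beta\mapsto v(t)R(t,\beta)]$ and $\zeta=\operatorname{wlim}_t\zeta_t$. The term in question is $\langle\zeta,[p]\rangle$. By Cauchy–Schwarz and $(*_4)$, its square is at most
$$\|\zeta\|^2=\lim_t\lim_{t'}\lim_\beta\,\langle h(t,t'),z_\beta(t,t')\rangle .$$
The $U^\rho$-limit of a bounded real function on $\omega_1$ that belongs to $M$ is its value at $\rho$. So
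$$\lim_\beta\langle h_0,z_\beta(t,t')\rangle=\langle h_0,z_\rho(t,t')\rangle$$
for $h_0\in M\cap L^2(\mathbb B)$, and by approximation also for $h_0=h(t,t')$. Thus $\|\zeta\|^2=\psi(\rho)$.

*(C) $\psi(\rho)<\eta^2$ for some $\rho\in Z\setminus\delta$.* In the ultrapower $\mathcal H$ of $L^2(\mathbb B)$ by $W\otimes W$ we have $\psi(\beta)=\langle[h],[z_\beta]\rangle$. Both $\mathcal H$ and the map $\beta\mapsto[z_\beta]$ belong to $M$. Take a uniform ultrafilter $\mathcal V\in M$ on $Z$, and let $w\in M$ be the weak limit of the $[z_\beta]$ along $\mathcal V$.

The vector $w$ lies in the closed span of countably many $[z_\beta]$. By elementarity their indices can be taken below $\delta$. So (A) gives $\lim_{\mathcal V}\psi=\langle[h],w\rangle=0$. Since $Z\setminus\delta\in\mathcal V$, (C) follows.

For $\rho$ as in (C), fact (B) and $(*_3)$ give $\lambda'([x])>0$. $\square_{1.11}$

**1.12 Definition.**

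1) A *stack* is a finite sequence $s=\langle\ell_i:i<n\rangle$ of levels $\ell_i=(M_i,\mathcal D_i,\mathcal U_i)$ with $\ell_j\in M_i$ for $j<i$. Put $\delta_i=M_i\cap\omega_1$ and $T_s=\prod_{i<n}\delta_i$.

2) $\mathcal W_s$ is the countable set of ultrafilters $W$ on $T_s$ given by
$$\lim_{t\to W}=\lim_{t_{n-1}\to U_{n-1}}\cdots\lim_{t_0\to U_0},\qquad U_i\in\mathcal U_i .$$
For $n=0$, the set $T_s$ consists of the empty sequence, and $\mathcal W_s$ consists of the principal ultrafilter.

3) For $P:\omega_1\to\mathbb A\supseteq\mathbb B$ and a finite sequence $c$, let $P[c]=K(c)\prod_jP(c_j)$. This does not depend on the order of $c$. We use commas for concatenation.

**1.13 Claim.** Let $s$ be a stack of length $n$, let $\mathbb A\supseteq\mathbb B$ and $P:\omega_1\to\mathbb A$. Suppose $\lim_{t\to W}\mu(P[t])>0$ for some $W\in\mathcal W_s$. Then for all $i<n$ and $\gamma<\delta_i$ there are $\alpha\in[\gamma,\delta_i)$ and $W'\in\mathcal W_s$ with
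$$\lim_{t\to W'}\mu(P[t,\alpha])>0 .$$

*Proof.* We use induction on $n$, for all $\mathbb A$ and $P$ at once. There is nothing to prove for $n=0$. Otherwise write $s=s_0{}^\frown\langle\ell\rangle$, where $\ell=(M,\mathcal D,\mathcal U)$. The sets $T_{s_0}$ and $\mathcal W_{s_0}$ are countable members of $M$, hence also subsets of $M$. By hypothesis there is $W_0\in\mathcal W_{s_0}$ such that
$$\beta\mapsto\lim_{t\to W_0}\mu(P[t,\beta])$$
is $\ell$-positive. By 1.8 it suffices to find $\alpha\in[\gamma,\delta_i)$ and $W_1\in\mathcal W_{s_0}$ such that
$$\beta\mapsto\lim_{t\to W_1}\mu(P[t,\beta,\alpha])\quad\text{is $\ell$-positive.}\tag{$*$}$$

*Case 1: $i=n-1$.* Let $D(\beta)=[t\mapsto P[t,\beta]]\in\mathbb A^{W_0}$. Then
$$D(\alpha)D(\beta)E(\alpha,\beta)=[t\mapsto P[t,\beta,\alpha]].$$
So 1.9 gives $(*)$ with $W_1=W_0$.

*Case 2: $i<n-1$.* Put $R(t,\beta)=\prod_jE(t_j,\beta)$. Then $R\in M$ and $P[t,\beta]=P[t]P(\beta)R(t,\beta)$. By 1.11(2) there is $\rho$ with
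$$\lim_{t\to W_0}\lim_{\beta\to U^\rho}\mu(P[t,\beta])>0 .$$
Define $P^*:\omega_1\to\mathbb A^{U^\rho}$ by
$$P^*(\xi)=[\beta\mapsto P(\xi)P(\beta)E(\xi,\beta)].$$
For nonempty $c$ we have $P^*[c]=[\beta\mapsto P[c,\beta]]$. So the induction hypothesis applies to $s_0$ and $P^*$. It gives $\alpha\in[\gamma,\delta_i)$ and $W_1\in\mathcal W_{s_0}$ with
$$\lim_{t\to W_1}\lim_{\beta\to U^\rho}\mu(P[t,\alpha,\beta])>0 .$$
Apply 1.11(1) with $W_1$, $x(t)=P[t,\alpha]$, $p(\beta)=P(\beta)E(\alpha,\beta)$ and the same $R$. The function in $(*)$ then has positive limit along $U^\rho\supseteq\mathcal D$, so it is $\ell$-positive. $\square_{1.13}$

$$*\qquad*\qquad*$$

The forcing axiom is needed only to put a new level on a stack, below a top point fixed in advance.

**1.14 Claim.** Assume $\mathrm{PFA}(\mathfrak c)$. Let $\mathbb A\in H(\theta)$, $\mathbb A\supseteq\mathbb B$ and $Q:\omega_1\to\mathbb A$. For each uncountable $Z\subseteq\omega_1$, let $U_Z$ be an ultrafilter on a countable set $Y_Z\subseteq Z$. Let $N^*\prec H(\chi)$ be countable and contain $\mathbb A,\mu,E,Q$ and the map $Z\mapsto U_Z$. Put $\delta^*=N^*\cap\omega_1$.

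Then for every nonzero $F\le Q(\delta^*)$ there is an uncountable $Z\subseteq\omega_1$ in $N^*$ with
$$\lim_{\alpha\to U_Z}\mu\big(F\,Q(\alpha)E(\alpha,\delta^*)\big)>0 .$$

*Proof.* For countable $N\prec H(\omega_2)$ write $\delta_N=N\cap\omega_1$. Let $\mathcal S$ be the set of those $N$ for which some nonzero $F_N\le Q(\delta_N)$ satisfies
$$\lim_{\alpha\to U_Z}\mu\big(F_NQ(\alpha)E(\alpha,\delta_N)\big)=0\quad\text{for all uncountable } Z\subseteq\omega_1\text{ in }N.\tag{$*$}$$
Suppose the claim fails. Then $N^*\cap H(\omega_2)\in\mathcal S$ and $\mathcal S\in N^*$, so $\mathcal S$ is stationary. Fix the witnesses $F_N$, and for $N',N\in\mathcal S$ put
$$w(N',N)=\mu\big(F_{N'}F_NE(\delta_{N'},\delta_N)\big).$$

Let $\mathbb P$ consist of the pairs $p=(\mathcal N_p,k_p)$ such that:

- (a) $\mathcal N_p$ is a finite $\in$-chain of countable elementary submodels of $H(\omega_2)$;
- (b) $k_p$ maps a subset of $\mathcal N_p\cap\mathcal S$ into $\omega$;
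- (c) for every $N\in\operatorname{dom}k_p$ we have $\sum\{w(N',N):N'\in N\cap\operatorname{dom}k_p\}<k_p(N)$.

The order is reverse inclusion in both coordinates. We have $|\mathbb P|\le2^{\aleph_1}=2^{\aleph_0}$.

*$\mathbb P$ is proper.* Let $M\prec H(\chi)$ be countable and contain $\mathbb P$ and the map $Z\mapsto U_Z$. Let $p\in\mathbb P\cap M$ and $N_0=M\cap H(\omega_2)$. We show that $q=(\mathcal N_p\cup\{N_0\},k_p)$ is $M$-generic. So let $\mathcal O\in M$ be dense open and let $r\le q$ belong to $\mathcal O$. We must find a member of $\mathcal O\cap M$ compatible with $r$.

Put $\bar r=(\mathcal N_r\cap M,k_r\restriction M)$, which is a condition in $M$. List $\operatorname{dom}k_r\setminus M$ as $N_1\in\dots\in N_m$. Each of these models includes $N_0$. Let $S_m$ be the set of all tuples $(\delta_{N'_1},\dots,\delta_{N'_m})$ such that, for some $r'\le\bar r$ in $\mathcal O$, the chain $N'_1\in\dots\in N'_m$ lists $\operatorname{dom}k_{r'}\setminus\operatorname{dom}k_{\bar r}$. Going downwards, for $j<m$ and $\sigma\in\omega_1^{\,j}$ put
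$$Z_\sigma=\{\alpha:\sigma^\frown\langle\alpha\rangle\in S_{j+1}\},\qquad S_j=\{\sigma:Z_\sigma\text{ is uncountable}\}.$$
All the $S_j$ belong to $N_0$.

The tuple $(\delta_{N_1},\dots,\delta_{N_j})$ belongs to $S_j$ for every $j\le m$. For $j=m$ this is witnessed by $r$. If it holds for $j+1$, then $Z_{(\delta_{N_1},\dots,\delta_{N_j})}$ belongs to $N_{j+1}$ and contains $\delta_{N_{j+1}}$, so it is uncountable. In particular the empty sequence is in $S_0$.

Choose $\varepsilon>0$ so small that the inequalities (c) for $r$ at $N_1,\dots,N_m$ remain true when $m\varepsilon$ is added to their left sides. Suppose $(\alpha_1,\dots,\alpha_j)\in S_j\cap M$ has been chosen, with $j<m$. Then $Z=Z_{(\alpha_1,\dots,\alpha_j)}$ is uncountable and belongs to every $N_i$. By $(*)$ there is $\alpha_{j+1}\in Y_Z$ with
$$\mu\big(F_{N_i}Q(\alpha_{j+1})E(\alpha_{j+1},\delta_{N_i})\big)<\varepsilon\qquad(1\le i\le m).$$
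As $Y_Z$ is a countable member of $M$, we have $\alpha_{j+1}\in M$, and the recursion continues.

Take $r'\in\mathcal O\cap M$ witnessing $(\alpha_1,\dots,\alpha_m)\in S_m$, with new models $N'_1,\dots,N'_m$. The coordinatewise union of $r$ and $r'$ satisfies (a) and (b), since $r'\le\bar r$ and $\mathcal N_{r'}\subseteq N_0$. At a member of $\operatorname{dom}k_{r'}$, the sum in (c) is the same as in $r'$. At $N_i$, the sum for $r$ acquires the $m$ terms $w(N'_j,N_i)$. Each is less than $\varepsilon$, because $F_{N'_j}\le Q(\alpha_j)$. So the union is a condition, and $\mathbb P$ is proper.

*Applying the axiom.* For $\gamma<\omega_1$, the conditions $p$ with $\delta_N>\gamma$ for some $N\in\operatorname{dom}k_p$ are dense. To see this, add to a given condition a model $N\in\mathcal S$ containing it and $\gamma$, and give $N$ a sufficiently large value.

Take a filter meeting these dense sets. The models in the domains of its $k_p$'s form an $\in$-chain, so we may index them by their intersections with $\omega_1$. We obtain an uncountable $X\subseteq\omega_1$ and nonzero elements $F_\beta$, $\beta\in X$, such that
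$$\sum_{\alpha\in X\cap\beta}\mu\big(F_\alpha F_\beta E(\alpha,\beta)\big)<\infty\qquad(\beta\in X).$$
For each $\beta$, omitting finitely many $\alpha$ makes this sum less than $\mu(F_\beta)$. By the free set theorem for finite-valued set mappings, we may shrink $X$ to an uncountable set on which the whole sum is less than $\mu(F_\beta)$ for every $\beta$. Then the elements
$$F_\beta\setminus\bigvee_{\alpha\in X\cap\beta}F_\alpha E(\alpha,\beta)\qquad(\beta\in X)$$
are nonzero and form a free family. This contradicts 1.2(3). $\square_{1.14}$

**1.15 Claim.** Assume $\mathrm{PFA}(\mathfrak c)$. Then $\mathbb B$ forces that the graph $E$ has a clique of order type $\omega^2+1$.

*Proof.* Fix a countable $N^*\prec H(\chi)$ containing $\mathbb B,\mu,E$ and $H(\theta)$. The top point of the clique will be $\delta^*=N^*\cap\omega_1$.

Let $s\in N^*$ be a stack and $c$ a finite sequence from $\delta^*$. For each $W\in\mathcal W_s$, the function
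$$F\mapsto\lim_{t\to W}\mu\big(F\,K(t,c,\delta^*)\big)$$
is a measure on $\mathbb B$ bounded by $\mu$. Let $b(s,c)$ be the join of the supports of these measures. Thus $F\,b(s,c)\ne0$ iff one of them is positive at $F$. We have $b(\emptyset,\emptyset)=1$ and $b(s,c)\le K(c,\delta^*)$. Two further properties drive the construction.

$(\alpha)$ If $i$ is less than the length of $s$ and $\gamma<\delta_i$, then
$$b(s,c)\le\bigvee_{\gamma\le\alpha<\delta_i}b(s,c^\frown\langle\alpha\rangle).$$

Given a nonzero $F\le b(s,c)$, put $P(\xi)=F\,K(\xi,c,\delta^*)$. Then $P[t]=F\,K(t,c,\delta^*)$ for nonempty $t$. By 1.13 there is $\alpha\in[\gamma,\delta_i)$ with $F\,b(s,c^\frown\langle\alpha\rangle)\ne0$. This proves $(\alpha)$.

$(\beta)$ We have
$$b(s,c)\le\bigvee\{b(s^\frown\langle\ell\rangle,c):\ s^\frown\langle\ell\rangle\text{ is a stack in }N^*\}.$$

Given a nonzero $F\le b(s,c)$, choose $W\in\mathcal W_s$ whose measure is positive at $F$. Since $\mathcal W_s$ is countable, $W\in N^*$. Let $\mathbb A=\mathbb B^W$ and $Q(\beta)=[t\mapsto K(t,c,\beta)]$. Then $\mathbb A,Q\in N^*$ and $F\,Q(\delta^*)\ne0$.

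For each uncountable $Z\subseteq\omega_1$ choose a level $\ell_Z=(M_Z,\mathcal D_Z,\mathcal U_Z)$ with $s,Z\in M_Z$. Choose $U_Z\in\mathcal U_Z$ containing $Y_Z=Z\cap M_Z$, and regard it as an ultrafilter on $Y_Z$. By elementarity we may take these choices to be given by a function in $N^*$. Applying 1.14 to $F\,Q(\delta^*)$ gives $Z\in N^*$ with
$$\lim_{\beta\to U_Z}\lim_{t\to W}\mu\big(F\,K(t,\beta,c,\delta^*)\big)>0 .$$
So $F\,b(s^\frown\langle\ell_Z\rangle,c)\ne0$. This proves $(\beta)$.

Now let $G\subseteq\mathbb B$ be generic and work in $V[G]$. Start with $(s,c)=(\emptyset,\emptyset)$ and extend the pair in $\omega$ steps, keeping $b(s,c)\in G$. At step $n$, first use $(\beta)$ to add a level $\ell_n$. Then, for each $i\le n$, use $(\alpha)$ to add to $c$ a point of $[\delta_{i-1},\delta_i)$, where $\delta_{-1}=0$.

Throughout, $K(c,\delta^*)\in G$. So the chosen points are distinct and form a clique together with $\delta^*$. Infinitely many of them lie in each interval $[\delta_{i-1},\delta_i)$, and all the $\delta_i$ are below $\delta^*$. Hence this clique has a subset of order type $\omega^2+1$. $\square_{1.15}$

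$$*\qquad*\qquad*$$

**1.16 Conclusion.**

1) Every atomless probability algebra forces $\omega_1\not\to(\omega_1,\omega^2+2)^2$.

2) If some uncountable cardinal $\kappa$ carries an atomless $\kappa$-additive probability measure defined on all its subsets, then $\omega_1\not\to(\omega_1,\omega^2+2)^2$. In particular, RVM implies this.

*Proof.* 1) An atomless algebra carries random variables as in 1.5. By 1.4 and 1.5, $\Gamma_g$ is forced to be a counterexample.

2) Choose random variables as in 1.5 on the probability space $\kappa$. For $\xi<\kappa$ let $g^\xi\in\omega^\omega$ be the sequence of their values at $\xi$. By 1.4 it suffices to find $\xi$ such that $\Gamma_{g^\xi}$ has no uncountable independent set.

Suppose each $\Gamma_{g^\xi}$ has one, say $X_\xi$. The classes of the sets $I_\alpha=\{\xi:\alpha\in X_\xi\}$ form a free family in the measure algebra. For every $\gamma<\omega_1$, the sets $I_\alpha$ with $\gamma\le\alpha<\omega_1$ cover $\kappa$. By Ulam's theorem $\kappa>\omega_1$, so they are not all null. Thus $I_\alpha$ is non-null for uncountably many $\alpha$, contradicting 1.5.

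Finally, a measure witnessing RVM is atomless, again by Ulam; see [Ka, §2]. $\square_{1.16}$

**1.17 Conclusion.** Under $\mathrm{PFA}(\mathfrak c)$, every probability algebra forces $\omega_1\to(\omega_1,\omega^2+1)^2$.

*Proof.* Suppose a condition forces that a certain graph on $\omega_1$ has no uncountable independent set. Pass to the algebra below that condition, with normalized measure. The graph is then thick, and 1.15 applies. $\square_{1.17}$

**1.18 Conclusion.** Assume that a measurable cardinal is consistent with ZFC. In the theory ZFC + RVM, the relation $\omega_1\to(\omega_1,\alpha)^2$ is

- (a) provable for $\alpha\le\omega+1$;
- (b) independent for $\omega+2\le\alpha\le\omega^2+1$;
- (c) refutable for $\alpha\ge\omega^2+2$.

*Proof.* Clause (a) is [ER], and clause (c) is 1.16(2).

For (b), start with GCH and a measurable cardinal $\kappa$. By Solovay [So], adding $\kappa$ random reals to a model in which $\kappa$ is measurable yields RVM. If we do this at once, the ground model reals remain dominating. Then $\mathfrak b=\aleph_1$, and the relation fails for $\omega+2$ by [To3].

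For the other direction we use the theorem of Neeman and Schimmerling [NS] that, given a $\Sigma^2_1$-indescribable cardinal, some set forcing forces $\mathrm{PFA}(\mathfrak c)$. There are totally indescribable cardinals below $\kappa$ [Ka, §6]. Applying the theorem in $V_\kappa$, we get a poset of size less than $\kappa$ that forces $\mathrm{PFA}(\mathfrak c)$ over $V_\kappa$. It does so over $V$ too, since this axiom concerns only sets of rank bounded below $\kappa$. By the Lévy–Solovay theorem, $\kappa$ remains measurable. Now add $\kappa$ random reals. Then RVM holds, and so does $\omega_1\to(\omega_1,\omega^2+1)^2$ by 1.17. $\square_{1.18}$

**1.19 Remark.** The last model contains a Sierpiński set, so $\mathrm{non}(\mathcal N)=\mathfrak s=\aleph_1$ there. By [Hi2] it also contains a destructible $(\omega_1,\omega_1)$-gap. Thus, in contrast with a Souslin tree, the stick principle and $\mathfrak b=\aleph_1$, these hypotheses do not imply $\omega_1\not\to(\omega_1,\omega+2)^2$, even jointly.
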